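\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the interior estimates for Abreu's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{case}{Case}
\newtheorem{condn}{Condition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bR}{{\bf R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\diag}{{\rm diag}}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of Donaldson's interior estimates \cite{D2} for Abreu's equation
\begin{equation}
-\sum_{i,j}\frac{\partial^{2}u^{ij}}{\partial x^{i}\partial x^{j}}=A. \label{abreu}
\end{equation}
The unknown is a convex function $u$ on a bounded convex domain $\Omega\subset\bR^{n}$, the matrix $(u^{ij})$ is the inverse of its Hessian $(u_{ij})$, and $A$ is prescribed. For the moment polytope of a toric variety, the left-hand side is the scalar curvature of a K\"ahler metric \cite{Abr}, and the estimates belong to the existence programme begun in \cite{D1}.

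The boundary conditions are determined by a positive measure $\sigma$ on $\partial\Omega$, which we identify with its density with respect to area. There are two settings.

\begin{case}
$\Omega$ is an open polytope, exactly $n$ facets pass through each vertex, and $\sigma$ is constant on each facet.
\end{case}
\begin{case}
$\partial\Omega$ is smooth and strictly convex (its second fundamental form is positive definite), and $\sigma$ is smooth.
\end{case}

Solutions are taken from Donaldson's class $\cS_{\Omega,\sigma}$, whose definition is recalled in (2.2). Its members have a singularity of type $\sigma^{-1}d\log d$, where $d$ denotes distance from $\partial\Omega$. We place a base point of $\Omega$ at the origin, and say that $f$ is {\it normalised} if $f(0)=0$ and $\nabla f(0)=0$. The stability hypothesis concerns the functional
$$ \cL(f)=\int_{\partial\Omega}f\,d\sigma-\int_{\Omega}Af. $$

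\begin{condn}
$\cL$ is zero on affine functions and, for some $\lambda>0$, every normalised convex function $f$ on $\overline\Omega$ satisfies $\int_{\partial\Omega}f\,d\sigma\le\lambda\cL(f)$.
\end{condn}

As in \cite{D2}, a function of $(\Omega,\sigma,A,\lambda,d)$ is {\it tame} if it is continuous in these variables. Here $A$ carries the $C^{\infty}_{\rm loc}\cap L^{\infty}$ topology, and $(\Omega,\sigma)$ varies within a fixed combinatorial type in Case 1 and in the $C^{\infty}$ topology in Case 2.

\begin{thm}[Donaldson]
Let $n=2$. There exist tame functions $K,C_{0},C_{1},\dots$ with the following property. If $A$ is smooth and bounded on $\Omega$, Condition 1 holds with constant $\lambda$, and $u\in\cS_{\Omega,\sigma}$ is a normalised solution of (\ref{abreu}), then
$$ K^{-1}\le(u_{ij})\le K,\qquad |\nabla^{p}u|\le C_{p}\quad(p=0,1,\dots) $$
at each point of $\Omega$, the argument $d$ being the distance from that point to $\partial\Omega$.
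\end{thm}

The proof in \cite{D2} bounds $\det(u_{ij})$, controls the modulus of convexity by a theorem of Heinz \cite{H}, and then applies the regularity theories of Caffarelli and Guti\'errez \cite{CG} and Caffarelli \cite{Caf}. A second proof there, for polygons and constant $A$, uses curvature estimates and a rescaling of sections. Chen, Han, Li and Sheng \cite{CHLS} treated polytopes of any dimension, again relying on \cite{CG} and \cite{Caf}. Wang and Zhou \cite{WZ} showed how to avoid \cite{CG} in dimension $2$ once the determinant is bounded. For $A=0$ they use Heinz's theorem and a partial Legendre transform, and for general $A$ they use the Monge-Amp\`ere Sobolev inequality and $W^{2,1+\epsilon}$ estimate. On compact K\"ahler manifolds there are the estimates of Chen and Cheng \cite{CC}, recently reproved by Liu \cite{Liu}. These combine a differential inequality for the gradient of the volume ratio with a second one for the trace of the metric, and close the argument by an iteration or an entropy estimate.

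The proof below needs no regularity theory for the Monge-Amp\`ere equation or its linearisation, no modulus of convexity, and no differential inequality for the Hessian. It quotes three textbook results on linear equations from \cite{GT}. The idea is as follows. Let $L=\log\det(u_{ij})$, let $\xi_{i}=\partial u/\partial x^{i}$, and let $\phi$ be the Legendre transform of $u$. For a large constant $\kappa$, one Bochner formula estimates the gradient, in the metric $(u_{ij})$, of each of the functions
$$ L+\kappa\phi,\qquad L+\kappa\phi+\xi_{i}. $$
Their difference is $\xi_{i}$, and the squared length of $\nabla\xi_{i}$ in this metric is $u_{ii}$. So {\it the Hessian bound is the difference of two gradient bounds}. The term $\kappa\phi$ makes the natural weight in the Bochner formula decay so fast at $\partial\Omega$ that the boundary contributes nothing.

I have not found this device in the literature, but the ingredients around it have sources. The identity in Corollary 1 and the lower bound for the determinant are Donaldson's \cite{D1}, \cite{D2}, and the upper bound is a version of \cite[Lemma 3.4]{CHLS}. All three are proved here. The exponential weight in the Bochner formula is due to Chen and Cheng \cite{CC}. Its perturbation to produce a quartic term, followed by an integration by parts to remove the derivative of the scalar curvature, appears in \cite[Lemma 3.4]{Liu}. Related inequalities for $\nabla L$ are used in \cite{CLS}, and the estimate is reminiscent of Perelman's gradient bound for the Ricci potential \cite{ST}. Integral bounds on the Hessian are also converted to pointwise ones in \cite{CC} and \cite{WZ}.

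Section 2 fixes notation and extracts what we need from the boundary conditions and Condition 1. Section 3 bounds the determinant. Section 4 contains the gradient estimate and the resulting bound on the Hessian. All of this holds in every dimension. The higher derivatives are estimated in Section 5.

\section{Preliminaries}

\subsection{Notation and formulae}

Throughout, $u$ is as in Theorem 1, except that $n$ is arbitrary until Section 5. Let $R=\max_{\overline\Omega}|x|$ and $r=d(0)$. We distinguish three kinds of constant.
\begin{itemize}
\item A {\it uniform} constant $C$ depends only on $n$ and on upper bounds for $R$, $r^{-1}$, $\max\sigma$, $\max\sigma^{-1}$, $\lambda$ and $\sup|A|$.
\item A constant $C(d)$ may depend also on an upper bound for $d^{-1}$, and on bounds for finitely many derivatives of $A$ at points at least $d/4$ from $\partial\Omega$.
\item A constant $C_{u}$ may depend on $u$ in any way. No such constant survives in a final estimate.
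\end{itemize}
The quantities in the first two items vary continuously with the data, so constants of the first two kinds are majorised by tame functions.

Subscripts $i,j,l$ denote $x$-derivatives, and repeated indices are summed. Single bars denote Euclidean norms, while
$$ \langle\nabla f,\nabla h\rangle=u^{ij}f_{i}h_{j},\qquad \|\nabla f\|^{2}=u^{ij}f_{i}f_{j}. $$
Put $L=\log\det(u_{ij})$ and $w=e^{-L}$. Differentiating the determinant and the inverse gives $u^{ij}_{j}=-u^{ij}L_{j}$. Thus the operator
\begin{equation}
Pf=(u^{ij}f_{i})_{j}=u^{ij}f_{ij}-\langle\nabla L,\nabla f\rangle \label{Pdef}
\end{equation}
satisfies $\int hPf=-\int\langle\nabla h,\nabla f\rangle$ for compactly supported $h$, and (\ref{abreu}) takes the two forms
\begin{equation}
PL=A,\qquad u^{ij}w_{ij}=-Aw. \label{forms}
\end{equation}

The functions $\xi_{i}=u_{i}$ are also co-ordinates on $\Omega$, with $d\xi=e^{L}dx$. The Legendre transform $\phi=x\cdot\xi-u$ has $\xi$-Hessian $(u^{ij})$, and $0\le\phi\le R|\xi|$ because $u$ is normalised. Since $u^{ij}\partial_{j}\xi_{l}=\delta^{i}_{l}$ and $u^{ij}\phi_{j}=x^{i}$, we have
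\begin{equation}
P\xi_{i}=0,\qquad P\phi=n,\qquad \langle\nabla\xi_{i},\nabla\xi_{j}\rangle=u_{ij},\qquad \|\nabla\phi\|^{2}=u_{ij}x^{i}x^{j}. \label{legendre}
\end{equation}
By the chain rule, $P$ therefore has no first order term in the new co-ordinates:
\begin{equation}
P=u_{ij}\frac{\partial^{2}}{\partial\xi_{i}\partial\xi_{j}}. \label{Pxi}
\end{equation}

\subsection{The boundary conditions}

Co-ordinates $y_{1},\dots,y_{n}$ centred at $z\in\partial\Omega$ are {\it adapted} if $\Omega$ is given near $z$ by $y_{1},\dots,y_{p}>0$ and, for $a\le p$, the inward normal derivative of $y_{a}$ on $\{y_{a}=0\}$ is $\sigma^{-1}$. In Case 1 the co-ordinates are required to be affine. In Case 2 they are smooth and $p=1$.

\begin{defn}
A continuous convex function $u$ on $\overline\Omega$ belongs to $\cS_{\Omega,\sigma}$ if it is smooth with positive definite Hessian in $\Omega$, and each boundary point has adapted co-ordinates in which
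$$ u=\sum_{a\le p}y_{a}\log y_{a}+h, $$
subject to the following.
\begin{itemize}
\item In Case 1, $h$ is smooth up to the boundary, and the restriction of $u$ to the interior of each face has positive definite Hessian.
\item In Case 2, a derivative of $h$ of total order at most $3$, having order $1$, $2$ or $3$ in $y_{1}$, is respectively $o(|\log y_{1}|)$, $o(y_{1}^{-1})$ or $o(y_{1}^{-2})$ as $y_{1}\to0$.
\end{itemize}
\end{defn}

In Case 1 let $\ell_{s}$ be the affine function which vanishes on the facet $F_{s}$ and has inward normal derivative $\sigma^{-1}$. In Case 2 take a single smooth function $\ell_{1}$ on $\overline\Omega$, positive inside, with the same properties along $F_{1}=\partial\Omega$. The next statement is qualitative: its implied constants may depend on $u$.

\begin{prop}
As $d\to0$:
\begin{enumerate}
\item $L\to\infty$, $|\nabla u|=O(|\log d|)$ and $|\nabla^{2}u|=O(d^{-1})$;
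\item $\liminf\phi/|\log d|\ge r/\max\sigma$;
\item $(u^{ij})$ is bounded, and in Case 2 it tends to zero.
\end{enumerate}
Moreover $\|\nabla\ell_{s}\|^{2}/\ell_{s}\to1$ uniformly as $\ell_{s}\to0$.
\end{prop}

We postpone the proof to (2.3) and draw two consequences.

\begin{cor}
$\cL(u)=n\Vol(\Omega)$.
\end{cor}

To see this, fix a smooth function $\gamma:\bR\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For small $\delta>0$ put $\gamma_{s}=\gamma(\ell_{s}/\delta)$ and $\theta=\prod_{s}\gamma_{s}$. Testing (\ref{abreu}) against the compactly supported function $\theta u$ gives
\begin{equation}
\int_{\Omega}\theta(n+Au)+2\int_{\Omega}\langle\nabla\theta,\nabla u\rangle+\int_{\Omega}u\,u^{ij}\theta_{ij}=0. \label{test}
\end{equation}
The strip $\{\ell_{s}\le\delta\}$ has volume $O(\delta)$, and two different strips overlap in volume $O(\delta^{2})$. On such a strip, with $t=\ell_{s}/\delta$, Proposition 1 gives
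$$ \|\nabla\gamma_{s}\|=O(\delta^{-1/2}),\qquad u^{ij}(\gamma_{s})_{ij}=\delta^{-1}\big(t\gamma''(t)+o(1)\big). $$
Also $\|\nabla u\|=O(|\log\delta|)$ on the support of $\theta$, so the second integral in (\ref{test}) is $O(\delta^{1/2}|\log\delta|)$. The third integrand is $O(\delta^{-1})$, so the overlaps contribute $O(\delta)$ to it. Since $|\nabla\ell_{s}|=\sigma^{-1}$ on $F_{s}$, the co-area formula shows that the third integral tends to
$$ \int_{0}^{1}t\gamma''(t)\,dt\,\int_{\partial\Omega}u\,d\sigma=-\int_{\partial\Omega}u\,d\sigma. $$
Letting $\delta\to0$ in (\ref{test}) proves the corollary.

\begin{cor}
We have $0\le u\le Cd^{-n}$ and $|\xi|\le Cd^{-n-1}$. There is a uniform constant $k$ such that, throughout $\Omega$,
\begin{equation}
|\xi|\le k(\phi+1),\qquad |\nabla^{2}u|\le C_{u}e^{k\phi}. \label{growth}
\end{equation}
\end{cor}

Indeed, Corollary 1 and Condition 1 give $\int_{\partial\Omega}u\,d\sigma\le n\lambda\Vol(\Omega)$. As $u$ is non-negative and increases along rays from the origin, $\int_{\Omega}u\le C$. A convex function is at most its mean over a ball centred at the point, so $u\le Cd^{-n}$. Now use the inequality
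$$ u(x')\ge u(x)+\xi\cdot(x'-x)=\xi\cdot x'-\phi $$
at a point $x$ where $\xi\ne0$. The choice $x'=x+d\xi/(2|\xi|)$ gives $|\xi|\le Cd^{-n-1}$, and the choice $x'=r\xi/(2|\xi|)$ gives $r|\xi|/2\le\phi+C$. This is the first part of (\ref{growth}). The second follows from items 1 and 2 of Proposition 1, once $k>\max\sigma/r$.

\subsection{Proof of Proposition 1}

By compactness it is enough to let $x$ tend to a point $z\in\partial\Omega$. Take adapted co-ordinates at $z$, write $\partial_{a}=\partial/\partial y_{a}$, and let
$$ M_{ab}=u_{ij}\,\partial_{a}x^{i}\,\partial_{b}x^{j}=\partial_{a}\partial_{b}u-\nabla u\cdot\partial_{a}\partial_{b}x $$
be the Hessian of $u$ expressed in this frame. In Case 2, integration in $y_{1}$ shows that the first and second derivatives of $h$ in $y_{2},\dots,y_{n}$ are bounded. So in both cases
\begin{equation}
\nabla u=\sum_{a\le p}(\log y_{a})\nabla y_{a}+o(|\log d|). \label{gradasym}
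\end{equation}
Let $\Lambda=\diag(y_{1}^{1/2},\dots,y_{p}^{1/2},\epsilon,\dots,\epsilon)$, where $\epsilon=1$ in Case 1 and $\epsilon=|\log y_{1}|^{-1/2}$ in Case 2. We claim that
\begin{equation}
\Lambda M\Lambda\to\begin{pmatrix}I_{p}&0\\0&G\end{pmatrix}\quad\mbox{as }x\to z,\mbox{ with $G$ positive definite.} \label{hessasym}
\end{equation}
In Case 1, $M=\diag(y_{1}^{-1},\dots,y_{p}^{-1},0,\dots,0)+(\partial_{a}\partial_{b}h)$. Hence (\ref{hessasym}) holds, with $G$ the Hessian of $u$ along the face through $z$. In Case 2, Definition 1 and (\ref{gradasym}) give, for $a,b>1$,
$$ M_{11}=\frac{1+o(1)}{y_{1}},\quad M_{1b}=O(|\log y_{1}|),\quad M_{ab}=|\log y_{1}|\big(\nabla y_{1}\cdot\partial_{a}\partial_{b}x+o(1)\big). $$
Hence (\ref{hessasym}) holds, with $G$ equal to $\sigma^{-1}$ times the second fundamental form at $z$.

Near $z$, $d$ is comparable to $\min_{a\le p}y_{a}$, so item 1 follows from (\ref{gradasym}) and (\ref{hessasym}). By convexity of $\Omega$ we have $z\cdot\nabla y_{a}(z)\le-r/\max\sigma$ for $a\le p$, so item 2 follows from (\ref{gradasym}) and $\phi=x\cdot\nabla u-u$. Inverting (\ref{hessasym}),
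$$ \big(\langle\nabla y_{a},\nabla y_{b}\rangle\big)=M^{-1}=\Lambda\big(\diag(I_{p},G^{-1})+o(1)\big)\Lambda. $$
This gives item 3, and also $\|\nabla y_{a}\|^{2}/y_{a}\to1$ for $a\le p$. Finally, suppose $z\in F_{s}$. In Case 1, $\ell_{s}$ is one of $y_{1},\dots,y_{p}$. In Case 2 it is $y_{1}$ times a smooth function equal to $1$ on the boundary. Either way $\|\nabla\ell_{s}\|^{2}/\ell_{s}\to1$.

\section{Bounds on the determinant}

Both bounds come from the maximum principle and the inequality ${\rm tr}(XY)\ge n(\det X\det Y)^{1/n}$ for positive definite matrices.

\begin{prop}
$-C\le L\le(n+3)k\phi+C$ on $\Omega$.
\end{prop}

For the lower bound let $\rho=2R^{2}-|x|^{2}$. Since $w\to0$ at the boundary, $w/\rho$ attains its maximum $\tau>0$ at an interior point. There $w-\tau\rho$ also has a maximum, so by (\ref{forms})
$$ Aw=-u^{ij}w_{ij}\ge-\tau u^{ij}\rho_{ij}\ge2n\tau w^{1/n}. $$
As $w\le2R^{2}\tau$, this gives $w^{1/n}\le R^{2}\sup|A|/n$ at that point. Since $R^{2}\le\rho\le2R^{2}$, it follows that $w\le2(R^{2}\sup|A|/n)^{n}$ everywhere.

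For the upper bound let $\beta=(1+|\xi|^{2})^{1/2}$. Its $\xi$-Hessian is positive definite with determinant $\beta^{-n-2}$. By (\ref{growth}) we have $\beta\le k\phi+C$ and $L\le nk\phi+C_{u}$. So the function
$$ g=(n+3)k\phi-L-\beta $$
tends to $+\infty$ at the boundary, and has an interior minimum. There $Pg\ge0$, and by (\ref{forms})--(\ref{Pxi}) this says
$$ n(n+3)k-A\ge P\beta\ge n\big(e^{L}\beta^{-n-2}\big)^{1/n}. $$
Thus $L\le(n+2)\beta+C$ at that point, and $\min g\ge(n+3)(k\phi-\beta)-C\ge-C$. This proves the upper bound.

\section{The gradient estimate}

\subsection{A differential inequality}

Put $\kappa=9k$ and
$$ f^{(0)}=L+\kappa\phi+C,\qquad f^{(i)}=f^{(0)}+\xi_{i}\quad(1\le i\le n). $$
By Proposition 2 and (\ref{growth}), the uniform constant $C$ can be chosen so that each of these $n+1$ functions satisfies
\begin{equation}
f\ge8k\phi+1,\qquad Pf=A+n\kappa. \label{fprops}
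\end{equation}
Let $f$ be any one of them, and define
$$ Q=\|\nabla f\|^{2},\qquad \psi=(fe^{f})^{-1/2},\qquad V=\psi Q. $$
Regarding $\psi$ as a function of $f$, we have
$$ \psi'=-\mu\psi,\qquad \psi''=\Big(\mu^{2}+\frac{1}{2f^{2}}\Big)\psi,\qquad\mbox{where }\ \mu=\frac12+\frac{1}{2f}\le1. $$

\begin{lem}
$\displaystyle PV\ge\psi\Big(\frac{Q^{2}}{4f^{2}}-CQ+2\langle\nabla f,\nabla A\rangle\Big)$.
\end{lem}

In this proof, subscripts $a,b,c,e$ denote $\xi$-derivatives. If $(\phi^{ab})$ is the inverse of $(\phi_{ab})$, then $P=\phi^{ab}\partial_{a}\partial_{b}$, $Q=\phi^{ab}f_{a}f_{b}$ and $\log\det(\phi_{ab})=-L$. A linear change of the $\xi$ co-ordinates alters the last relation only by an additive constant, so we may compute at a point where $\phi_{ab}=\delta_{ab}$. Differentiating that relation twice, and $Pf=A+n\kappa$ once, gives
$$ \phi_{abcc}=\phi_{ace}\phi_{bce}-L_{ab},\qquad f_{aac}=\phi_{abc}f_{ab}+A_{c}. $$
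The first of these yields
$$ (\phi^{ab})_{cc}=2\phi_{ace}\phi_{bce}-\phi_{abcc}=\phi_{ace}\phi_{bce}+L_{ab}. $$
Introduce the symmetric matrices $H=(f_{ab})$, $S=(\phi_{abc}f_{c})$ and $N=(f_{a}f_{b})$, with the usual inner product, so that $|N|=Q$. Because $\xi_{i}$ is linear, $L_{ab}=f_{ab}-\kappa\delta_{ab}$ for every one of our choices of $f$. Hence
\begin{align*}
PQ&=2f_{ac}f_{ac}+2f_{c}f_{aac}-4\phi_{abc}f_{a}f_{bc}+(\phi^{ab})_{cc}f_{a}f_{b}\\
&=|H|^{2}+|H-S|^{2}+H\cdot N-\kappa Q+2\langle\nabla f,\nabla A\rangle,
\end{align*}
and $\langle\nabla f,\nabla Q\rangle=H\cdot N+(H-S)\cdot N$. Substitute these into
$$ PV=\psi PQ+2\psi'\langle\nabla f,\nabla Q\rangle+\psi''Q^{2}+\psi'QPf $$
and complete the squares, using $1-2\mu=-1/f$. The result is
$$ \frac{PV}{\psi}=\Big|H-\frac{N}{2f}\Big|^{2}+|H-S-\mu N|^{2}+\frac{Q^{2}}{4f^{2}}-(\kappa+\mu Pf)Q+2\langle\nabla f,\nabla A\rangle. $$
Since $|Pf|\le C$, the lemma follows.

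\subsection{Integral bounds}

Theorem 1 allows no dependence on $\nabla A$ near the boundary. We therefore use Lemma 1 first in integrated form, where that term can be integrated by parts. Write
$$ U=Q/f^{2},\qquad m=f^{2}\psi, $$
so that $V=mU$. By (\ref{fprops}),
\begin{equation}
\psi\le m\le Ce^{-f/4}\le Ce^{-2k\phi}. \label{decay}
\end{equation}

\begin{prop}
For each integer $q\ge3$ we have $\int_{\Omega}m^{q-1}U^{q}\le C$, where $C$ is uniform apart from its dependence on $q$.
\end{prop}

To prove this, let $\chi\ge0$ be a $C^{1}$ function with compact support in $\Omega$. Integration by parts and Lemma 1 give
\begin{align}
-\int\langle\nabla V-2A\psi\nabla f,\nabla\chi\rangle
&=\int\chi\Big(PV-2\psi\langle\nabla f,\nabla A\rangle-2A(\psi'Q+\psi Pf)\Big)\nonumber\\
&\ge\int\chi\psi\Big(\frac{Q^{2}}{4f^{2}}-CQ-C\Big)\nonumber\\
&\ge\int\chi m\Big(\frac{U^{2}}{8}-C\Big). \label{weak}
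\end{align}
For $t>0$ let $\zeta=\max(0,1-\phi/t)$, which has compact support by Proposition 1. Take $\chi=\zeta^{2q}V^{q-2}$. The left-hand side of (\ref{weak}) is then the integral of
$$ -(q-2)\zeta^{2q-2}V^{q-3}\Big\langle\zeta\nabla V-2\zeta A\psi\nabla f,\ \zeta\nabla V+\frac{2q}{q-2}V\nabla\zeta\Big\rangle. $$
Use the inequality $-\langle X-Y,X+Z\rangle\le\frac14\|Y+Z\|^{2}$ with $X=\zeta\nabla V$, together with $\|\psi\nabla f\|^{2}=\psi V\le mV$. This bounds the integrand by
$$ C\zeta^{2q-2}V^{q-3}\big(\zeta^{2}mV+V^{2}\|\nabla\zeta\|^{2}\big). $$
Since $V=mU$ and $\zeta\le1$, we obtain from (\ref{weak})
$$ \int m^{q-1}(\zeta^{2}U)^{q}\le C\int m^{q-1}\Big((\zeta^{2}U)^{q-2}+(\zeta^{2}U)^{q-1}\|\nabla\zeta\|^{2}\Big). $$
By Young's inequality,
$$ \int m^{q-1}(\zeta^{2}U)^{q}\le C\int_{\Omega}m^{q-1}+\frac{C}{t^{2q}}\int_{\Omega}m^{q-1}\|\nabla\phi\|^{2q}. $$
The first term on the right is uniformly bounded, by (\ref{decay}). By (\ref{legendre}), (\ref{growth}) and (\ref{decay}), the last integrand is at most $C_{u}e^{(2-q)k\phi}\le C_{u}$. So the last term tends to zero as $t\to\infty$, and monotone convergence finishes the proof.

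\subsection{Pointwise bounds}

We need Alexandrov's maximum principle \cite[Theorem 9.1]{GT}. Let $D\subset\bR^{n}$ be a bounded domain, let $(a^{ij})$ be positive definite on $D$, and let $W$ be smooth with compact support in $D$. If $a^{ij}W_{ij}\ge-g$, then
\begin{equation}
\sup W\le C\Big(\int_{D}\frac{|g|^{n}}{\det(a^{ij})}\Big)^{1/n}, \label{abp}
\end{equation}
where $C$ depends only on $n$ and a bound for the diameter of $D$.

\begin{thm}
In every dimension, $C(d)^{-1}\le(u_{ij})\le C(d)$ and $|\nabla L|\le C(d)$.
\end{thm}

Fix $x_{0}\in\Omega$, put $d=d(x_{0})$, and let $B$ be the open ball of radius $d/2$ about $x_{0}$. In this proof we write $C$ for constants of type $C(d)$. On $B$, Corollary 2 and Proposition 2 bound $|\xi|$, $\phi$ and $|L|$. They therefore bound each $f$, and the corresponding $\psi^{\pm1}$ and $m^{\pm1}$. By Proposition 3, the function
$$ E=1+\sum_{i=0}^{n}\|\nabla f^{(i)}\|^{2} $$
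is bounded in $L^{q}(B)$ for each finite $q$.

This function controls the Hessian. For each $i\ge1$, (\ref{legendre}) gives
$$ u_{ii}=\|\nabla f^{(i)}-\nabla f^{(0)}\|^{2}\le2E. $$
Combining this with the lower bound for the determinant, and with $\nabla L=\nabla f^{(0)}-\kappa\nabla\phi$, we get
\begin{equation}
(u_{ij})\le CE,\qquad (u^{ij})\le CE^{n-1},\qquad \|\nabla L\|^{2}\le CE\qquad\mbox{on }B. \label{Econtrol}
\end{equation}
It remains to bound $E(x_{0})$.

Let $\eta$ be a standard cut-off function of $x$, compactly supported in $B$, with $\eta(x_{0})=1$. By (\ref{Pdef}) and (\ref{Econtrol}), the quantities $\|\nabla\eta\|^{2}$, $|P(\eta^{2})|$ and $\|\nabla A\|^{2}$ are at most $CE^{n}$ on $B$. Also $V\le CE$, and Lemma 1 gives $PV\ge-CE^{n}$. Hence
\begin{align*}
P(\eta^{2}V^{2})&=2\eta^{2}VPV+2\eta^{2}\|\nabla V\|^{2}+8\eta V\langle\nabla\eta,\nabla V\rangle+V^{2}P(\eta^{2})\\
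&\ge2\eta^{2}VPV-8V^{2}\|\nabla\eta\|^{2}+V^{2}P(\eta^{2})\\
&\ge-CE^{n+2}.
\end{align*}
Apply (\ref{abp}) in the $\xi$ co-ordinates, on the domain $\xi(B)$, whose diameter is at most $C$. By (\ref{Pxi}) the coefficient matrix has determinant $e^{L}$, and $e^{-L}d\xi=dx$. So
$$ V(x_{0})^{2}\le C\Big(\int_{B}E^{n(n+2)}\,dx\Big)^{1/n}\le C. $$
This holds for each of the $n+1$ choices of $f$, so $E(x_{0})\le C$. Theorem 2 now follows from (\ref{Econtrol}).

\section{Higher derivatives and the proof of Theorem 1}

Now let $n=2$. We use two interior estimates for a smooth solution of $a^{ij}v_{ij}=g$ on a disc, where $\Gamma^{-1}\le(a^{ij})\le\Gamma$.
\begin{itemize}
\item (Morrey and Nirenberg, \cite[Theorem 12.4]{GT}.) There is $\alpha\in(0,1)$, depending only on $\Gamma$, such that the $C^{1,\alpha}$ norm of $v$ on a smaller disc is bounded in terms of $\Gamma$, the radii, $\sup|v|$ and $\sup|g|$.
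\item (Schauder, \cite[Chapter 6]{GT}.) For $s\ge0$, the $C^{s+2,\alpha}$ norm of $v$ on a smaller disc is bounded in terms of $s$, $\alpha$, $\Gamma$, the radii, $\sup|v|$, and the $C^{s,\alpha}$ norms of $a^{ij}$ and $g$.
\end{itemize}

Fix $x_{0}\in\Omega$ and work on successively smaller discs about it, starting from radius $d(x_{0})/2$. Corollary 2 bounds $u$ and $\nabla u$ there, and Theorem 2 bounds $(u_{ij})$ above and below. Differentiating the definition of $L$, and recalling (\ref{forms}), we have the uniformly elliptic equations
\begin{equation}
u^{ij}(u_{l})_{ij}=L_{l},\qquad u^{ij}w_{ij}=-Aw. \label{system}
\end{equation}
The right-hand side of the first is bounded, by Theorem 2. So the estimate of Morrey and Nirenberg bounds $u$ in $C^{2,\alpha}$.

Suppose that $u$ is bounded in $C^{p,\alpha}$ for some $p\ge2$. Then $u^{ij}$ and $Aw$ are bounded in $C^{p-2,\alpha}$. Schauder's estimate for the second equation in (\ref{system}) bounds $w$, and hence $L=-\log w$, in $C^{p,\alpha}$. Schauder's estimate for the first equation then bounds $u$ in $C^{p+1,\alpha}$. By induction, every derivative of $u$ at $x_{0}$ is bounded by a constant of type $C(d)$. These constants, like those of Theorem 2, are majorised by tame functions, and Theorem 1 is proved.

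The dimension entered only through the estimate of Morrey and Nirenberg. For $n>2$ one can replace it by the Evans--Krylov theorem with H\"older continuous right-hand side \cite[Chapters 6 and 8]{CCab}. This applies to the concave equation $\log\det(u_{ij})=L$, which by Theorem 2 is uniformly elliptic with $L$ Lipschitz. So Theorem 1 holds in all dimensions, in both cases.

\end{document}
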